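# Versal deformations of cusp and simple elliptic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give equations for the versal deformation of every cusp and every simple elliptic singularity of multiplicity $n\ge 6$. In the simple elliptic case there is a closed formula in the Weierstraß $\wp$-function, and for $n\ge10$ the base is a family of fat points of length $8n+1$. The cusp case follows from the versal deformation, in all degrees, of the affine cone over an $n$-gon.

&nbsp;

Up to multiplicity five, cusps and simple elliptic singularities are complete intersections or Pfaffian, and their deformations are unobstructed. For higher multiplicity $n$, Stevens described the versal deformation of the $n$-gon in $\mathbb P^{n-1}$ and derived equations for the cusps from it [St 1, (2.3), (3.2)]. He computed the versal deformation of the singularities themselves for cusps with $n=6$ and for simple elliptic singularities with $n\le9$. For general $n$ he left open even the formula for the first order deformations. We determine the versal deformation, base and total space, for all $n$.

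The deformations of the $n$-gon are the degree zero deformations of its affine cone. Near the $j$-th axis they have the form $x_{j-1}x_{j+1}=t_jx_j^2$. We extend Stevens' theorem to all degrees, so that the right hand side becomes an arbitrary polynomial $f_j(x_j)$ without constant term. The parameters are then no longer free. Each pair of vertices at distance at least three gives one equation
$$N_{ij}=N_{ji},$$
where $N_{ij}$ is a sum over paths running round the $n$-gon from $i$ to $j$. The cusp with dual cycle $[[a_0,\dots,a_{n-1}]]$ is the fibre with $f_j=x^{a_j}$. Its miniversal deformation is obtained by letting $f_j$ be monic of degree $a_j$. Degenerate cusps are covered as well.

For the cone over an elliptic curve $E$ the answer has a closed form. Regard a quadric $Q$ containing $E$ as a symmetric section $Q(z,w)$ on $E\times E$. Then $\wp(z-w)Q(z,w)$ is again a quadric, and the deformed equation is
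$$Q[x,x]+2(\wp Q)[x,v]+\bigl((\tfrac14g_2-2\wp^2)Q-\wp'G_Q\bigr)[v,v]=0,$$
where the term $\wp'G_Q$ removes a pole. The base is cut out by the quadrics for which $z$ and $z+\eta$ are conjugate, for all $z\in E$ and all $\eta$ of order two. Pinkham proved that the cone is not smoothable for $n\ge10$ [Pi]. We show that for all these $n$, and fixed modulus, the base has Hilbert function $(1,n,3n,3n,n)$.

The dimension of $T^1$ for cusps is due to Behnke [Be] and Nakamura [Na]. A geometric description of the deformations of simple elliptic singularities is given by Mérindol [Mé]. Altmann and Christophersen [A–C] describe $T^1$ and $T^2$ of Stanley–Reisner rings, and versal bases for Stanley–Reisner surfaces of valency at most six. Park and Shin [P–S] count the reduced smoothing components of a cusp with a given associated Looijenga pair. For cyclic quotient singularities, equations of the versal deformation were found by Arndt, Brohme and Hamm, see [St 2].

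The method of Section 2 is adapted from Gross, Hacking and Keel [G–H–K]. The charts, the gluing by symplectic automorphisms (going back to [K–S]) and the construction of functions by broken lines are theirs. They use the curve counts of a Looijenga pair to produce a gluing for which enough functions exist. Here we determine all such gluings and show that every deformation arises from one.

Throughout, $n\ge6$ and the ground field is $\mathbb C$. Versality means the lifting property for surjections of local Artin algebras. The series for cusps are formal, and are computed by an explicit recursion. We do not prove that they converge, so they describe the completion of the analytic miniversal deformation.

Section 1 treats cones over elliptic curves, Section 2 the cone over the $n$-gon, and Section 3 the cusps. Section 4 computes the non-reduced structure.

## 1. Cones over elliptic curves

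**(1.1)** Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, let $L$ be a line bundle of degree $n$, and put $V=H^0(L)$. Let $I\subset P=\operatorname{Sym}V$ be the ideal of the cone over $E$ in $V^*$. The ring $P/I$ is Gorenstein of codimension $n-2$. The ideal is generated by its quadrics $I_2$, and the maps $\mathbf F_3\to\mathbf F_2\to\mathbf F_1$ in the minimal resolution have linear entries [Hu], [Wa]. The space $T^1$ has dimension $n$ in degree $-1$, dimension $1$ in degree $0$, and vanishes in all other degrees [Pi], [Mé].

A tensor in $V^{\otimes d}$ is a section of $L^{\boxtimes d}$ on $E^d$. We use round brackets for its values at points of $E$, and square brackets when it is a multilinear form on $V^*$. We need the following vanishing theorem [B–L, §3.4].

> **(V)** If the Hermitian form of a line bundle on an abelian variety has at most $\nu$ eigenvalues $\le0$, then its cohomology vanishes in degrees $>\nu$.

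Up to a positive factor, $L^{\boxtimes d}$ has the form $n\sum|z_a|^2$, and the diagonal $\Delta_{ab}=\{z_a=z_b\}$ has the form $|z_a-z_b|^2$.

On $E\times E$ we abbreviate $\wp(z-w)$ and $\wp'(z-w)$ to $\wp$ and $\wp'$. A quadric $Q\in I_2$ is a symmetric section vanishing on the diagonal $\Delta$. It therefore vanishes there to second order, and $\wp Q\in\operatorname{Sym}^2V$.

By (V) we have $H^1(L\boxtimes L(-2\Delta))=0$. So the Gaussian map
$$\textstyle\bigwedge^2V\to H^0(L^2),\qquad G\mapsto \bigl(G/(z-w)\bigr)\big|_\Delta$$
is surjective. Its kernel $K$ has dimension $n(n-5)/2$ and consists of the antisymmetric sections vanishing three times on $\Delta$. Thus $\wp'K\subset\operatorname{Sym}^2V$ is the space of symmetric sections vanishing on the three curves $z-w=\eta$, with $\eta$ of order two.

Choose a linear map $Q\mapsto G_Q$ from $I_2$ to $\bigwedge^2V$ such that $G_Q/(z-w)=Q/(z-w)^2$ on $\Delta$. Put
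$$C_Q=(\tfrac14g_2-2\wp^2)\,Q-\wp'G_Q .$$
This is symmetric and its double poles cancel, so $C_Q\in\operatorname{Sym}^2V$. All choices can be made holomorphically in $\tau$.

**(1.2) Theorem.** *The miniversal deformation of the cone over $E$ has parameters $\tau$ and $v\in V^*$. Its total space is given by*
$$F_Q=Q[x,x]+2(\wp Q)[x,v]+C_Q[v,v]=0,\qquad Q\in I_2,$$
*and its base by the $n(n-5)/2$ linearly independent quadrics*
$$(\wp'G)[v,v]=0,\qquad G\in K .$$

*Proof.* For $S=\sum\ell_a\otimes Q_a\in V\otimes I_2$ put $S\cdot F=\sum\ell_a(x)F_{Q_a}$ and $G_S=\sum\ell_a\otimes G_{Q_a}$. Write $\wp_{ab}=\wp(z_a-z_b)$ and
$$Z=\zeta(z_1-z_2)+\zeta(z_2-z_3)+\zeta(z_3-z_1).$$

**Lemma 1.** *If $S$ is a linear syzygy, then $ZS-G_S\in V\otimes K$. Moreover there is $S^v\in I_2$, linear in $S$ and in $v$, such that*
$$S\cdot F-F_{S^v}=\bigl(\wp'_{23}(ZS-G_S)\bigr)[x,v,v]-C_{S^v}[v,v].\tag{1}$$

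*Proof.* Let $S_1=S(z_1;z_2,z_3)$, and let $S_2,S_3$ be its cyclic permutations. The syzygy condition is $S_1+S_2+S_3=0$. On $z_1=z_2$ we have $S_3=0$ and $S_1=S_2$, so $S_1$ vanishes on all three diagonals. Hence $ZS_1$ is holomorphic and antisymmetric in $z_2,z_3$. Along $z_2=z_3$ it has the same leading term as $G_S$. This is the first claim.

The section $Y=\wp_{23}S_1+\wp_{13}S_2$ is symmetric in $z_1,z_2$ and vanishes on $z_1=z_2$. So $S^v=Y[\,\cdot\,,\cdot\,,v]$ lies in $I_2$. The quadratic terms in $x$ of $S\cdot F$ and $F_{S^v}$ are both $Y[x,x,v]$.

The linear term of $F_{S^v}$ is $2(\wp_{12}Y)[x,v,v]$. Symmetrising in $z_2,z_3$ and using $S_2+S_3=-S_1$, we may replace $2\wp_{12}Y$ by
$$\bigl(\wp_{23}(\wp_{12}+\wp_{13})-\wp_{12}\wp_{13}\bigr)S_1=\bigl(\wp_{23}^2-(\wp_{12}-\wp_{23})(\wp_{13}-\wp_{23})\bigr)S_1 .$$
The three points $(\wp,\wp')$ with arguments $z_1-z_2$, $z_2-z_3$, $z_3-z_1$ lie on a line $y=m\xi+k$. The addition formula for $\zeta$ gives $m=-2Z$. Differentiating
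$$4\xi^3-g_2\xi-g_3-(m\xi+k)^2=4(\xi-\wp_{12})(\xi-\wp_{23})(\xi-\wp_{13})$$
at $\xi=\wp_{23}$ yields
$$(\wp_{12}-\wp_{23})(\wp_{13}-\wp_{23})=3\wp_{23}^2-\tfrac14g_2+Z\wp'_{23}.$$
So the linear term of $F_{S^v}$ comes from $(\frac14g_2-2\wp_{23}^2-Z\wp_{23}')S_1$. Subtracting it from the linear term of $S\cdot F$ gives (1). ∎

**Lemma 2.** *The family is flat.*

*Proof.* Let $S_b$ be a basis of the linear syzygies. Over the base, (1) reads $S_b\cdot F-F_{S_b^v}=c_b$ with $c_b$ independent of $x$. We must show $c_b=0$.

Take a linear second syzygy $\sum\ell_bS_b=0$, and put $S'=-\sum\ell_b\otimes S_b^v$. Then $S'\cdot F=\sum\ell_bc_b$. The cubic part in $x$ shows that $S'$ is a linear syzygy, so by (1) $S'\cdot F=F_{S'^v}+\text{const}$. The quadratic part now gives $S'^v=0$, and the linear part gives $\sum\ell_bc_b=0$.

Thus $(c_b)$ is killed by $\mathbf F_2^*\to\mathbf F_3^*$. Since $\operatorname{Ext}^2_P(P/I,P)=0$ and the resolution is minimal, this map is injective on constant vectors for each $\tau$. It stays injective after base change, so $c_b=0$. ∎

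**Lemma 3.** *The Kodaira–Spencer map is bijective.*

*Proof.* The parameter $\tau$ accounts for degree $0$. Suppose $v$ gives a trivial deformation. Then there is $y\in V^*$ with $(\wp Q)[x,v]=Q[x,y]$ for all $Q\in I_2$.

For $p\in E$ the sections $Q(p,\cdot)$ fill the conormal space $H^0(L(-2p))$. So $v(\wp(\cdot-p)s)=y(s)$ for all $s$ in this space. Hence for $p\ne p'$ the form $v$ vanishes on
$$\bigl(\wp(\cdot-p)-\wp(\cdot-p')\bigr)H^0(L(-2p-2p'))=H^0\Bigl(L\bigl(-\textstyle\sum_{2w=p+p'}w\bigr)\Bigr).$$
These subspaces are non-zero, and their span is invariant under the theta group, which acts irreducibly on $V$. Therefore $v=0$. The dimensions in (1.1) finish the proof. ∎

Now fix $\tau$. For a linear form $\psi$ on $\operatorname{Sym}^2V$, let $A_\psi=\mathbb C\oplus V\oplus\mathbb C\varepsilon$ be the graded algebra in which $Q[v,v]=\psi(Q)\varepsilon$.

**Lemma 4.** *If the first order family lifts to $A_\psi$, then $\psi(\wp'K)=0$.*

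*Proof.* A lifting has equations $F_Q+\varepsilon\gamma_Q$. Let $\gamma(Q)$ be the constant term of $\gamma_Q$. Evaluate the part of (1) linear in $x$ at $z_1=p$. Flatness gives
$$\psi\bigl(\wp'(Z_pQ-G_Q)\bigr)+\gamma(Q)=0\qquad\text{for }Q=S(p;\cdot,\cdot),$$
where $Z_p=Z(p,z,w)$. The sequence $\mathbf F_2\to\mathbf F_1\to I\to0$ stays exact in the fibre at $p$. So every $Q\in I_2$ with $Q(p,\cdot)=0$ occurs here.

If also $Q(p',\cdot)=0$, subtraction gives $\psi(\wp'(Z_p-Z_{p'})Q)=0$. We have $Z_p-Z_{p'}=\varphi(w)-\varphi(z)$ with $\varphi(z)=\zeta(z-p)-\zeta(z-p')$. This function has simple poles where $z$ or $w$ equals $p$ or $p'$. Its zero divisor is $\Delta+D_c$, where $c=p+p'$ and $D_c=\{z+w=c\}$. Dividing by it, we see that the sections $(Z_p-Z_{p'})Q$ fill the space $K_c$ of elements of $K$ vanishing on $D_c$.

It remains to show that $K_c+K_{c'}=K$ for $c\ne c'$. Put $M=L\boxtimes L(-3\Delta)$. The form of $M(-D_c-D_{c'})$ has eigenvalues $n-6$ and $n-4$. For $n\ge7$ its $H^1$ vanishes, so $H^0(M)=H^0(M(-D_c))+H^0(M(-D_{c'}))$, and we take antisymmetric parts. For $n=6$ the bundle $M$ has sections and has the form $3|z+w|^2$. It is then the pull-back of a bundle of degree $3$ under the sum map, and the claim is clear. ∎

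Let $\mathcal O$ be the formal power series ring in the parameters, $\mathfrak n$ its maximal ideal, and $J$ the ideal generated by $\wp'K$. By Lemmas 2 and 3 the miniversal base is $\mathcal O/J'$ for some $J'\subset J$. Restricting to the given $\tau$ and taking quadratic parts identifies $J/\mathfrak nJ$ with $\wp'K$. By Lemma 4, a linear form that kills the image of $J'$ kills $\wp'K$. So $J'+\mathfrak nJ=J$, and $J'=J$. ∎

## 2. The cone over the $n$-gon

**(2.1)** Indices lie in $\mathbb Z/n$. The cone has coordinate ring
$$R_0=\mathbb C[X_0,\dots,X_{n-1}]/(X_iX_j\mid j-i\ne0,\pm1).$$
Its basis consists of the *standard monomials* $1$ and $X_j^aX_{j+1}^b$, with $a\ge1$, $b\ge0$.

*Construction.* Let $(A,\mathfrak m)$ be a local Artin algebra. A *gluing datum* $D$ consists of Laurent polynomials with coefficients in $\mathfrak m$,
$$f_j=\sum_{k\in\mathbb Z}t_{j,k}x^k,\qquad H_j=\sum_{a,b\ge1}c_{j,a,b}\,x_j^{-a}x_{j+1}^{-b}.$$
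Put
$$B_j=A[x_{j-1},x_j^{\pm1},x_{j+1}]/(x_{j-1}x_{j+1}-f_j(x_j)),\qquad T_j=A[x_j^{\pm1},x_{j+1}^{\pm1}],$$
and let $\iota^+\colon B_j\to T_j$ and $\iota^-\colon B_j\to T_{j-1}$ be the localisations. Give $T_j$ the Poisson bracket $\{x^\mu,x^\nu\}=\det(\mu,\nu)x^{\mu+\nu}$, and put $\sigma_j=\exp\{H_j,\cdot\}$. Define
$$d\colon\prod B_j\to\prod T_j,\qquad (d\varphi)_j=\sigma_j\iota^+\varphi_j-\iota^-\varphi_{j+1},$$
and let $R(D)=\ker d$. For $A=\mathbb C$ this is the Čech complex of the punctured cone, and $\ker d=R_0$.

Write $\operatorname{CT}$ for the constant term in $T_j$. It is invariant under $\sigma_j$, since brackets have no constant term. Also $\operatorname{CT}\iota^+=\operatorname{CT}\iota^-$ on $B_j$. Hence $\operatorname{Tr}=\sum_j\operatorname{CT}$ satisfies
$$\operatorname{Tr}\circ\, d=0.\tag{2}$$
Note also that $\sigma_j^{\pm1}$ changes a monomial only by terms in which both exponents are strictly smaller.

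**(2.2)** For $\varphi\in B_j$ we define three elements:

- $r\varphi\in B_{j+1}$ is the sum of the terms of $\sigma_j\iota^+\varphi$ with a positive power of $x_j$;
- $e\varphi\in B_{j+1}$ is the sum of the terms of $\sigma_j\iota^+\varphi$ without $x_j$;
- $l\varphi\in B_{j-1}$ is the sum of the terms of $\sigma_{j-1}^{-1}\iota^-\varphi$ with a positive power of $x_j$.

Starting from $x_i\in B_i$, put
$$\theta_i=x_i+\sum_{m\ge1}(r^mx_i+l^mx_i)+\sum_{m\ge0}e\,r^mx_i\ \in\prod B_j .$$
Here $rx_i=x_i\in B_{i+1}$ and $lx_i=x_i\in B_{i-1}$. Each further step brings a factor $f_j$, so the sums are finite and $\theta_i$ reduces to $X_i$ modulo $\mathfrak m$. For $a\ge1$, $b\ge0$, let $\Omega_i(X_j^aX_{j+1}^b)$ be the coefficient of $x_j^{-a}x_{j+1}^{-b}$ in $(d\theta_i)_j$.

Let $N_{ij}$ be the coefficient of $x_j^{-1}$ in $\sum_m er^mx_i$. To write it out, let $\sigma_k(p,u;u',q)$ be the coefficient of $x_k^{u'}x_{k+1}^{-q}$ in $\sigma_k(x_k^px_{k+1}^{-u})$. Then
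$$N_{ij}=\sum\ \prod_{m=0}^{\ell-1}\sigma_{i+m}(p_m,u_m;u_{m+1},q_m)\prod_{m=1}^{\ell-1}[x^{q_{m-1}+p_m}]\,f_{i+m}^{\,u_m}.\tag{3}$$
The sum runs over all $\ell\ge1$ with $i+\ell\equiv j$, and all integers $p_m,q_m,u_m$ with
$$u_0=u_\ell=0,\qquad u_1,\dots,u_{\ell-1}\ge1,\qquad p_0=q_{\ell-1}=1.$$
The terms of (3) are the broken lines from $i$ to $j$.

For $\varphi\in\prod B_j$ let $[\varphi]$ be the following combination of standard monomials. The coefficient of $X_j^aX_{j+1}^b$ is that of $x_j^ax_{j+1}^b$ in $\varphi_j$, and the constant term is that of $\varphi_0$. The linear map $\Lambda$ sending a standard monomial $m$ to $[m(\theta)]$ is the identity modulo $\mathfrak m$. For $j-i\neq0,\pm1$ put
$$F_{ij}=X_iX_j-\sum_{k\ge0}(1-\Lambda)^k[\theta_i\theta_j].$$

**(2.3) Theorem.** *The equations*
$$\Omega_i(X_i^{a-1}X_{i+1}^b)=0\quad(a,b\ge1),\qquad \Omega_{i-1}(X_i^kX_{i+1})=0\quad(k\ge0)\tag{4}$$
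*determine the $c_{j,a,b}$ and the $t_{j,k}$ with $k\le0$ uniquely, as power series with rational coefficients in the $t_{j,k}$ with $k\ge1$. With these values inserted, the equations $F_{ij}=0$ define the miniversal deformation of the cone over the $n$-gon. Its base is given by the $n(n-5)/2$ equations*
$$\Phi_{ij}:=N_{ij}-N_{ji}=0,\qquad j-i\ne0,\pm1,\pm2 .$$

There are infinitely many parameters. An $A$-valued point of the parameter space is a tuple of polynomials $f_j^+=\sum_{k\ge1}t_{j,k}x^k$ with coefficients in $\mathfrak m$.

*Proof.* We first locate the defect of $\theta_i$.

**Lemma 5.** *The element $(d\theta_i)_j$ contains only monomials $x_j^{-a}x_{j+1}^{-b}$ with $a\ge1$, $b\ge0$. Moreover $\Omega_i(X_j)=N_{ij}-N_{ji}$.*

*Proof.* Write the $j$-th component of $\theta_i$ as $\delta_{ij}x_i+\alpha_j+\beta_j+\gamma_j$, where $\alpha_j,\beta_j,\gamma_j$ come from the terms $r^m$, $er^m$, $l^m$. Apart from the terms $rx_i$ and $lx_i$, these three contain only negative powers of $x_j$.

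Consider the terms of $(d\theta_i)_j$ with exponent $\ge0$ in $x_j$. Those of $\sigma_j\iota^+(\delta_{ij}x_i+\alpha_j)$ are $\alpha_{j+1}+\beta_{j+1}$ by definition, and cancel. The only other such term is $x_i$ for $i=j+1$, which cancels too.

Next consider the terms of $\sigma_j^{-1}(d\theta_i)_j$ with exponent $\ge0$ in $x_{j+1}$. The mirror image of the same argument shows that they sum to $\beta_j-\beta_j'$. Here $\beta'_j$ is the part of $\sigma_j^{-1}\iota^-(\delta_{i,j+1}x_i+\gamma_{j+1})$ without $x_{j+1}$. Applying $\sigma_j$ adds only negative powers of $x_{j+1}$. This proves the first claim.

The coefficient of $x_j^{-1}$ in $\beta_j$ is $N_{ij}$. That in $\beta_j'$ is the analogous sum over lines running in the opposite direction. Invert all monomials along such a line and read it backwards. This gives a line from $j$ to $i$ as in (3). Its weight is unchanged, because $\operatorname{CT}(\sigma_k\varphi\cdot\psi)=\operatorname{CT}(\varphi\cdot\sigma_k^{-1}\psi)$, and because $[x^{q+p}]f^u$ is symmetric in $p$ and $q$. So the coefficient is $N_{ji}$. ∎

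**Lemma 6.** *For given $f_j^+$, the equations (4) have a unique solution.*

*Proof.* We have $\{H_i,x_i\}=\sum b\,c_{i,a,b}\,x_i^{1-a}x_{i+1}^{-b}$ and $\iota^+x_{i-1}=f_i(x_i)/x_{i+1}$. So up to terms of order at least two in the coefficients of $D$,
$$\Omega_i(X_i^{a-1}X_{i+1}^b)=b\,c_{i,a,b},\qquad\Omega_{i-1}(X_i^kX_{i+1})=t_{i,-k}.$$
Start with all unknowns equal to zero. Repeatedly subtract $\Omega_i(X_i^{a-1}X_{i+1}^b)/b$ from $c_{i,a,b}$, and $\Omega_{i-1}(X_i^kX_{i+1})$ from $t_{i,-k}$. Each step changes finitely many coefficients and gains a power of $\mathfrak m$. Uniqueness follows by induction on the power of $\mathfrak m$. ∎

**Lemma 7.** *If $\varphi_0,\dots,\varphi_{n-1}\in R(D)$ reduce to the $X_i$, then the standard monomials in the $\varphi_i$ form an $A$-basis of $R(D)$.*

*Proof.* They are independent, because they are independent modulo $\mathfrak m$ in the free module $\prod B_j$. An element of $R(D)\cap\mathfrak m^k\prod B_j$ has its class modulo $\mathfrak m^{k+1}$ in $\mathfrak m^k/\mathfrak m^{k+1}\otimes R_0$. So they span, by descending induction on $k$. ∎

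Call $D$ *consistent* if $d\theta_i=0$ for all $i$. Then $R(D)$ is a flat deformation of $R_0$. Expand $\theta_i\theta_j$ in standard monomials in the $\theta_k$ and apply $[\,\cdot\,]$. This shows that the equations of $R(D)$ are the $F_{ij}$.

**Lemma 8.** *The ideal $\mathfrak a$ generated by all $\Omega_i(m)$ is generated by the left hand sides of (4) and the $\Phi_{ij}$. If the $X_i$ lift to $R(D)$, then $D$ is consistent.*

*Proof.* By Nakayama's lemma we may assume $\mathfrak m\mathfrak a=0$. By Lemma 5, $D$ is consistent over $A/\mathfrak a$. Let $\bar R$ be the corresponding flat algebra.

For $\varphi\in\bar R$ choose a lift $\tilde\varphi\in\prod B_j$. Then $d\tilde\varphi$ has coefficients in $\mathfrak a$. For $\psi\in R_0$ put
$$\omega(\varphi,\psi)=\operatorname{Tr}(d\tilde\varphi\cdot\psi)\in\mathfrak a .$$
By (2) for the special fibre, this does not depend on the lift. It depends only on the class of $\varphi$ in $\bar R/\mathfrak m\bar R=R_0$. By Lemma 5, $\omega(X_i,m)=\Omega_i(m)$ for every standard monomial $m\neq1$.

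The Leibniz rule gives $\omega(\varphi\varphi',\psi)=\omega(\varphi,\varphi'\psi)+\omega(\varphi',\varphi\psi)$, and (2) gives $\omega(\varphi,1)=0$. So $\psi\,\mathrm d\varphi\mapsto\omega(\varphi,\psi)$ is a linear map on Kähler differentials of $R_0$ modulo exact forms. It suffices to show that this quotient is spanned by
$$X_i^{a-1}X_{i+1}^b\,\mathrm dX_i,\qquad X_i^kX_{i+1}\,\mathrm dX_{i-1},\qquad X_j\,\mathrm dX_i\quad(j-i\ne0,\pm1,\pm2).$$

Consider $m\,\mathrm dX_i$ with $m$ standard. If $mX_i\ne0$, the form is exact or, modulo exact forms, a multiple of one of the first kind. Otherwise $m=X_jm'$ with $X_iX_j=0$, and $m\,\mathrm dX_i=-X_im'\,\mathrm dX_j$. This vanishes unless $m'=1$ or $m'$ is a power of a common neighbour of $X_i$ and $X_j$. In these cases it is, up to sign, of the second or third kind.

Finally, suppose the $X_i$ lift to $R(D)$. Then $R(D)\to\bar R$ is surjective by Lemma 7. So $\omega=0$, and $\mathfrak a=0$. ∎

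Thus the $A$-valued points of the base in the theorem are exactly the consistent data. The next lemma is the versality.

**Lemma 9.** *Let $A'\to A$ be surjective, $D$ consistent over $A$, and $R'$ a flat lifting of $R(D)$ to $A'$. Then $R'$ is isomorphic, as a lifting, to $R(D')$ for a consistent lift $D'$ of $D$. If everything is graded, for weights $w_j$ of the variables, then $D'$ and the isomorphism can be chosen homogeneous.*

*Proof.* We may assume that the kernel is $\mathbb C\varepsilon$ and is killed by the maximal ideal. All choices below can be made homogeneous.

The maps $R(D)[1/\theta_j]\to B_j$ and $R(D)[1/\theta_j\theta_{j+1}]\to T_j$ are isomorphisms, since the algebras are flat and this holds modulo $\mathfrak m$. Lift the coordinates of $B_j$ to the corresponding localisation of $R'$. Terms of the lifted equation that are divisible by $\varepsilon x_{j\pm1}$ can be absorbed into $x_{j\mp1}$. The equation then reads $x_{j-1}x_{j+1}=f_j'(x_j)$. The gluing automorphisms have the form $\exp\{H''_j,\cdot\}+\varepsilon\xi_j$, where $H_j''$ is any lift of $H_j$ and $\xi_j$ is a vector field on the torus.

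Put $\partial_j=x_j\,\partial/\partial x_j$. We may change the coordinates of the $j$-th chart by $1+\varepsilon\chi$, for the following vector fields $\chi$, with $a\in\mathbb Z$:

- $x_j^ax_{j+1}^b\partial_{j+1}$ with $b\ge0$, and $x_j^ax_{j+1}^b\partial_j$ with $b\ge1$, which vanish on $T_{j-1}$;
- their mirror images, which vanish on $T_j$;
- $x_j^a\partial_j$, which moves such a term from $\xi_{j-1}$ to $\xi_j$.

In this way we reach
$$\xi_j=\sum_{a\ge1,\ b\ge0}x_j^{-a}x_{j+1}^{-b}\,(p_{j,a,b}\,\partial_j+q_{j,a,b}\,\partial_{j+1}),\qquad q_{j,a,0}=0 .$$

Every $\psi\in R_0$ lifts to $R'$. Applying $\operatorname{Tr}$ to the gluing condition for a lift and using (2), we get $\sum_j\operatorname{CT}(\xi_j\psi)=0$. For $\psi=X_j^aX_{j+1}^b$ this says $a\,p_{j,a,b}+b\,q_{j,a,b}=0$. So the terms with $b=0$ vanish. The other terms are multiples of
$$\{x_j^{-a}x_{j+1}^{-b},\cdot\}=x_j^{-a}x_{j+1}^{-b}(b\,\partial_j-a\,\partial_{j+1}),$$
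and can be absorbed into $H''_j$.

We obtain a datum $D'$ and a map $R'\to R(D')$. By Lemma 7 it is an isomorphism, and by Lemma 8 the datum $D'$ is consistent. ∎

Over $\mathbb C[\varepsilon]$ the $\Phi_{ij}$ vanish and $f_j=f_j^+$. This polynomial is recovered as the class of the chart $B_j$ in $T^1$ of its special fibre, which is $\mathbb C[x_j^{\pm1}]$. So the Kodaira–Spencer map is bijective. ∎

By uniqueness all series are homogeneous, if $t_{j,k}$ has degree $w_{j-1}+w_{j+1}-kw_j$.

**(2.4)** Suppose all $f_j$ are divisible by $x^2$, and take $H_j=0$. If $u>q\ge0$, then $\iota^+(x_{j-1}^ux_j^{-q})$ contains only monomials $x_j^{u'}x_{j+1}^{-u}$ with $u'>u$. So $r$ and $l$ discard no terms, and the datum is consistent.

In particular, the base contains the linear space on which all $t_{j,1}$ vanish. The case $f_j=t_jx^2$ is the degree zero part of the family. It is the versal deformation of the $n$-gon over a smooth base, as in [St 1, (2.3)].

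**(2.5)** *Example*: $n=6$ and $n=7$. Apart from $t_{i,-k}$ itself, a term of (4) free of the $c$'s has at least $n-2$ factors $f_j$ in the first set of equations, and at least $n-3$ in the second. So the $c_{j,a,b}$ have order at least $n-2$, and the $t_{j,-k}$ have order at least $n-3$. Modulo terms of order $n$ we can therefore compute $\Phi_{ij}$ from
$$N_{ij}\equiv\sum_u\prod_{m=1}^{\ell-1}[x^{u_{m-1}+u_{m+1}}]\,(f^+_{i+m})^{u_m},$$
where $\ell$ is minimal, $u_0=u_\ell=0$, $u_1=u_{\ell-1}=1$, and the other $u_m$ are positive.

For $n=6$ this gives $\Phi_{03}\equiv t_{1,1}t_{2,1}-t_{4,1}t_{5,1}$. These are the minors defining the cone over $\mathbb P^1\times\mathbb P^2$, as in [St 1, §4]. For $n=7$ the seven equations are the cyclic permutations of
$$\Phi_{03}\equiv t_{1,1}t_{2,1}-t_{4,1}t_{5,2}t_{6,1}-t_{4,2}t_{5,1}^2t_{6,2}.$$

## 3. Cusp singularities

**(3.1)** A cusp of multiplicity $n$ is determined by its dual cycle $a=[[a_0,\dots,a_{n-1}]]$, with all $a_j\ge2$ and some $a_j\ge3$. Its local ring consists of Fourier series. Extend $a_k$ periodically. There are exponentials $y_k$, $k\in\mathbb Z$, with $y_{k-1}y_{k+1}=y_k^{a_k}$, such that the $n$ series $\sum_{k\equiv i}y_k$ generate the maximal ideal. See [Hi] and [St 1, (3.1)]. We have $\dim T^1=\sum(a_j-1)$ by [Be], [Na].

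If some $a_j=\infty$, we put $x^\infty=0$ and obtain a degenerate cusp [St 1, (3.3)]. Each string of finite entries between two consecutive infinite ones defines a cyclic quotient singularity, possibly smooth. These are glued cyclically along their boundary lines.

**(3.2) Theorem.** *In Theorem (2.3) put*
$$f_j^+=x^{a_j}+\sum_{1\le k<a_j}t_{j,k}x^k .$$
*The $F_{ij}$ and $\Phi_{ij}$ then become well defined formal power series. They give a versal deformation of the cusp or degenerate cusp with cycle $a$. For a cusp it is miniversal.*

*Proof.* Replace any infinite entries by $3$. The linear map $\lambda\mapsto(a_j\lambda_j-\lambda_{j-1}-\lambda_{j+1})_j$ has the positive definite quadratic form $\sum(\lambda_j-\lambda_{j+1})^2+\sum(a_j-2)\lambda_j^2$. Its off-diagonal entries are non-positive, so its inverse has non-negative entries. Hence there are positive integer weights with $a_jw_j>w_{j-1}+w_{j+1}$ for all $j$.

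The variables $t_{j,a_j}$ then have negative degree. So setting them equal to $1$ in a homogeneous series involves only finite sums.

To pass between the cusp and the cone we use a Rees algebra. Fix $\nu\ge2\max w_j$. For an Artin algebra $A$ put $A^{(d)}=A$ for $d\le0$, and $A^{(d)}=\mathfrak m^{\lceil d/\nu\rceil}$ for $d>0$. Let
$$\tilde A=\bigoplus_d A^{(d)}s^{-d},\qquad A_M=\tilde A/s^M\tilde A .$$
The $A_M$ are graded local Artin algebras, with $\deg s=-1$.

Let $P^d\subset A[[X]]$ consist of the series in which the coefficient of each monomial $m$ lies in $A^{(d-w(m))}$. Then $P^0=A[[X]]$, the $P^d$ form a complete filtration, and $P^d/P^{d+M}$ is the degree $d$ part of $A_M[X]$.

**Lemma 10.** *Let $F'_{ij}=X_iX_j-(\text{series in standard monomials})\in A[[X]]$. Suppose that modulo $\mathfrak m$ the series contains only terms of weight $>w_i+w_j$. The standard monomials form a topological basis of $\mathcal O'=A[[X]]/(F'_{ij})$ if and only if the $F'_{ij}\in P^{w_i+w_j}$ define flat deformations of $R_0$ over all $A_M$. In that case $\mathcal O'$ is the inverse limit of their degree zero parts.*

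*Proof.* Over $A_M$ the equations reduce to $X_iX_j$ modulo the maximal ideal. So the standard monomials span the quotient. By completeness, every element of $P^d$ is congruent to a standard series in $P^d$ modulo $\sum P^{d-w_i-w_j}F'_{ij}$.

If a standard series $b\in P^d$ vanishes over $A_M$, it is therefore congruent to a standard series $b'\in P^{d+M}$. Independence in $\mathcal O'$ gives $b=b'$, and this proves flatness. Conversely, assume flatness. A standard series vanishing in $\mathcal O'$ then lies in $P^M$ for all $M$, so it is zero. The last statement follows by comparing bases. ∎

Call a tuple $f_j^+\in xA[[x]]$ *admissible* if $f_j^+\equiv x^{a_j}$ modulo $\mathfrak m$. It defines homogeneous parameters over every $A_M$. If it satisfies the equations $\Phi_{ij}=0$, then by Theorem (2.3) and Lemma 10 it gives a flat $A$-algebra $A[[X]]/(F_{ij})$. For $A=\mathbb C$ the equations hold by (2.4). Call the resulting ring $\mathcal O_a$.

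**Lemma 11.** *$\mathcal O_a$ is the complete local ring of the singularity with cycle $a$.*

*Proof.* An element of $\mathcal O_a$ is determined by its expansions in the tori $T_j$.

Suppose all $a_j$ are finite. After putting $s=1$, the transition between neighbouring tori is the substitution $y_{k-1}=y_k^{a_k}/y_{k+1}$. By (2.4), the expansion of $\theta_i$ in each torus is $\sum_{k\equiv i}y_k$. So $\mathcal O_a$ embeds in the ring of formal Fourier series. By (3.1), the complete local ring of the cusp maps onto its image. The cusp ring is a two-dimensional domain. The ring $\mathcal O_a$ also has dimension two, since its associated graded ring for the weights is $R_0$. So this map is an isomorphism.

If some $a_j=\infty$, the same computation applies to each string separately. The standard monomials in the $\theta_i$ become the monomial basis of the ring of functions on the glued cyclic quotients. ∎

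**Lemma 12.** *The family over all admissible tuples satisfying $\Phi_{ij}=0$ is versal.*

*Proof.* Let $A'\to A$ be surjective, and let $\mathcal O'$ lift the deformation given by $f^+$ over $A$. Lift the generators $X_i$. By flatness the standard monomials form a topological basis of $\mathcal O'$. So Lemma 10 gives graded deformations over all $A'_M$.

Apply Lemma 9 successively to the surjections
$$A'_{M+1}\to A'_M\times_{A_M}A_{M+1}.$$
This gives compatible homogeneous data and isomorphisms. In the limit we obtain an admissible lift of $f^+$ that satisfies the base equations and induces $\mathcal O'$. ∎

**Lemma 13.** *Over $\mathbb C[\varepsilon]$, the tuple $x^{a_j}(1+\varepsilon h_j(x))$ with $h_j\in\mathbb C[[x]]$ satisfies the base equations and gives a trivial deformation.*

*Proof.* The first claim follows from (2.4). For the second we work modulo $s^M$, suppress the powers of $s$, and use linearity in the $h_j$. The trivialisations below are compatible as $M$ varies.

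The substitution $x_j\mapsto(1+\varepsilon\lambda_j)x_j$ multiplies $f_j$ by $1+\varepsilon(a_j\lambda_j-\lambda_{j-1}-\lambda_{j+1})$. This disposes of constant $h_j$.

Now let $h_i=x^k$ with $k\ge1$, and let the other $h_j$ vanish. Rescaling $x_{i+1}$ in $B_i$ by $1+\varepsilon x_i^k$ restores $f_i$. It changes the gluing on $T_i$ by a constant multiple of $\varepsilon\{x_i^k,\cdot\}$. As in (2.4), $r$ discards no terms. So the cochain $x_i^k\in T_i$ equals $-d\bigl(\sum_{m\ge1}r^mx_i^k\bigr)$.

The bracket extends to $B_j$, compatibly with $\iota^\pm$, by $\{x_{j-1},x_{j+1}\}=x_j\,\mathrm df_j/\mathrm dx_j$. The Hamiltonian vector fields of the functions $r^mx_i^k$ therefore undo the change of gluing. ∎

Now let $A'\to A$ be a small extension with kernel $\mathbb C\varepsilon$, and let $f^+$ have the form stated in the theorem. The lift provided by Lemma 12 differs from a lift of that form by terms $\varepsilon x^{a_j}h_j$. Since $\varepsilon$ is killed by the maximal ideal, these terms change $\Phi_{ij}$ and $F_{ij}$ by their first order variations at the central tuple. By Lemma 13 they can be dropped. This proves versality.

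For a cusp the number of parameters is $\sum(a_j-1)=\dim T^1$. So the deformation is miniversal. ∎

## 4. The non-reduced structure

We return to the notation of Section 1 and fix $\tau$. The base of Theorem (1.2) then has the graded coordinate ring $\mathcal B=\operatorname{Sym}V/(\wp'K)$.

**(4.1) Theorem.** *For every $n\ge10$ the ring $\mathcal B$ has Hilbert series*
$$1+nq+3nq^2+3nq^3+nq^4 .$$
*In particular it has length $8n+1$.*

*Proof.* Let $d\ge2$ and $\mathcal L=L^{\boxtimes d}$. The functions $\wp'(z_a-z_b)$, $a<b$, are sections of $\mathcal O(3\Delta_{ab})$. Their common zero scheme $Z_d\subset E^d$ consists of the tuples of distinct points in one coset of $E[2]$. It is the preimage of a subscheme of $E[2]^{d-1}$ under the difference map, so it is reduced. It is a disjoint union of $3$, $6$, $6$ copies of $E$ for $d=2,3,4$, and it is empty for $d\ge5$.

The Koszul complex of these sections, tensored with $\mathcal L$, has terms
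$$\mathcal K_p=\bigoplus_\Gamma\mathcal L\Bigl(-3\sum_{ab\in\Gamma}\Delta_{ab}\Bigr),$$
where $\Gamma$ runs over the graphs on $d$ vertices with $p$ edges. The Hermitian form of a summand is $n\cdot\mathrm{Id}-3\Lambda_\Gamma$, where $\Lambda_\Gamma$ is the Laplacian of $\Gamma$.

The Laplacian is positive semi-definite of trace $2p$. So it has at most $6p/n\le3p/5$ eigenvalues $\ge n/3$. For $p\ge3$ this number is less than $p-1$. For $p\le2$ all eigenvalues are at most $3<n/3$. By (V),
$$H^i(\mathcal K_p)=0\qquad\text{for } i\ge\max(1,p-1).\tag{5}$$

The homology sheaves $\mathcal H_p$ are $\mathcal O_{Z_d}$-modules. The sheaves $\mathcal H_p\otimes\mathcal L^{-1}$ are equivariant for the diagonal translation action of $E$, and each component of $Z_d$ is a free orbit. So on each component $\mathcal H_p$ is a sum of copies of $\mathcal L$, which has degree $dn$ there. Hence $\mathcal H_p$ has no higher cohomology.

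Let $\mathcal I_p\subset\mathcal Z_p\subset\mathcal K_p$ be the boundaries and the cycles. We have exact sequences
$$0\to\mathcal Z_{p+1}\to\mathcal K_{p+1}\to\mathcal I_p\to0,\qquad 0\to\mathcal I_p\to\mathcal Z_p\to\mathcal H_p\to0 .$$
With (5), descending induction on $p$ gives $H^i(\mathcal Z_p)=0$ for $i\ge p\ge1$. In particular $H^1(\mathcal Z_1)=0$, and also $H^1(\mathcal I_0)=0$. Therefore
$$H^0(\mathcal K_1)\to V^{\otimes d}\to H^0(\mathcal L|_{Z_d})\to0$$
is exact.

Take invariants under the symmetric group $\mathfrak S_d$. The summand of $H^0(\mathcal K_1)$ for the edge $12$ is $H^0(L\boxtimes L(-3\Delta))\otimes V^{\otimes(d-2)}$. After multiplication by $\wp'$, symmetrisation kills the symmetric part of the first factor and leaves only $K$. So the invariant part of the image is the degree $d$ part of the ideal $(\wp'K)$, and
$$\mathcal B_d=H^0(\mathcal L|_{Z_d})^{\mathfrak S_d}.$$

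The group acts freely on $Z_d$. The quotient is a disjoint union of curves of genus one, on which the descended bundle has positive degree. Hence $\dim\mathcal B_d=\deg(\mathcal L|_{Z_d})/d!$. This equals $3n$, $3n$, $n$ for $d=2,3,4$, and $0$ for $d\ge5$. ∎

**(4.2) Corollary.** *The ideal of the miniversal base of a cusp of multiplicity $n\ge6$ is minimally generated by $n(n-5)/2$ elements. For $n\ge10$ the base has an irreducible component whose generic length is $8n+1$.*

*Proof.* The cusp deforms to a simple elliptic singularity of multiplicity $n$ [St 1, §3]. Any other singular points of such a fibre are Gorenstein and rational, by semicontinuity of the geometric genus [El]. So they are unobstructed.

By openness of versality, the analytic base at the corresponding point is the product of the base in Theorem (1.2) and a smooth germ. Its ideal needs at least $n(n-5)/2$ generators there, and hence also at the origin. Theorem (3.2) shows that this number suffices.

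For $n\ge10$, Theorem (4.1) shows that the base in Theorem (1.2) is finite and flat of degree $8n+1$ over the $\tau$-disc. It is supported on $v=0$, and the second statement follows. ∎
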